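\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbS}{{\mathbb{S}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\BH}{L(H)}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\title[The commutant of $\BH$ in its ultrapower]
{The commutant of $\BH$ in its ultrapower may never be trivial}
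\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that it is consistent that $\BH$ has nontrivial commutant in its
norm ultrapower for every nonprincipal ultrafilter on $\N$.
Kirchberg's question whether this commutant can be trivial is therefore
independent of ZFC. This settles a problem of Farah, Phillips, and
Stepr\={a}ns. We also prove, in ZFC, that the commutant is trivial exactly
when the skies of the ultrafilter form a scattered linear order.
\end{abstract}

\maketitle

Let $\BH$ be the algebra of bounded operators on a separable infinite
dimensional complex Hilbert space $H$. We show that ZFC, if consistent,
does not prove that there is an ultrafilter for which $\BH$ has trivial
commutant in its ultrapower. This answers Question~5.1 of~\cite{FPS}, which
was the remaining part of Kirchberg's \cite[Question~2.22]{Ki}.

We take $0 \in \N$. Unless we say otherwise, ultrafilters are nonprincipal
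ultrafilters on $\N$ or on $\N^2$. For a unital C*-algebra $A$, the
ultrapower $A^{\cV}$ is the algebra of bounded sequences in $A$ modulo
those with $\lim_{n \to \cV} \| x_n \| = 0$. It contains $A$ as the
constant sequences, and we write
\[
F_{\cV} (A) = A' \cap A^{\cV}.
\]

Kirchberg proved that $F_{\cV}$ of the Calkin algebra is always $\C$
(\cite[Corollary~2.21]{Ki}), and asked about $F_{\cV} (\BH)$.
Farah, Phillips, and Stepr\={a}ns \cite{FPS} showed that
$F_{\cV} (\BH) \neq \C$ if $\cV$ is \emph{flat}
(Definition~\ref{D.Flat}), and that flat ultrafilters exist. They also
showed that $F_{\cV} (\BH) = \C$ if $\cV$ is selective, so that the
Continuum Hypothesis provides ultrafilters of both kinds. Farah and
Stepr\={a}ns extended the second result to P-points (see \cite[\S 5]{FPS}).
Farah and Shelah \cite{FS} showed that the isomorphism type of
$F_{\cV} (\BH)$ also depends on $\cV$ when the Continuum Hypothesis fails.
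The closest earlier work is that of Chetcuti and Zamora-Aviles \cite{CZ}.
They proved that $F_{\cV} (\BH) \neq \C$ only if $\cV$ is flat, and they
extended the result on P-points to two further classes of ultrafilters.
They left open whether a nonflat ultrafilter can be constructed in ZFC.
Our main result is that it cannot.

\begin{theorem}\label{T1}
Assume the Continuum Hypothesis, and let $\kappa \geq \aleph_2$ be a
cardinal. In the extension by the countable support product of $\kappa$
copies of Silver forcing, every nonprincipal ultrafilter $\cV$ on $\N$ is
flat, and $F_{\cV} (\BH)$ has density character $2^{\aleph_0}$.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{T.Over} and Theorem~\ref{T.Silver}.
\end{proof}

The forcing preserves cardinals and makes $2^{\aleph_0} \geq \kappa$, so
the continuum can be arbitrarily large in Theorem~\ref{T1}. Together with
\cite[Theorem~2]{FPS}, we get the following.

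\begin{corollary}\label{C2}
If ZFC is consistent, then it neither proves nor refutes that
$F_{\cV} (\BH) = \C$ for some nonprincipal ultrafilter $\cV$ on $\N$.
\qed
\end{corollary}

Our second result is a theorem of ZFC. Two elements of the ultrapower
$\N^{\cV}$ lie in the same \emph{sky} if each is bounded by the value of
some standard function at the other. The skies are linearly ordered.
A linear order is \emph{scattered} if it contains no copy of $\Q$.

\begin{theorem}\label{T3}
For every nonprincipal ultrafilter $\cV$ on $\N$, we have
$F_{\cV} (\BH) = \C$ if and only if the skies of $\cV$ form a scattered
linear order.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{P.Comm} and Theorem~\ref{T.Sky}.
\end{proof}

P-points are the ultrafilters with exactly two skies, so they are the
simplest case of Theorem~\ref{T3}. For Fubini products they are also
indispensable.

\begin{corollary}\label{C4}
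There is a nonprincipal ultrafilter $\cV$ with
$F_{\cV \otimes \cV} (\BH) = \C$ if and only if there is a P-point.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{L.Ppoint} and Proposition~\ref{P.Prod}.
\end{proof}

Shelah proved that there may be no P-points (see \cite{Wi}), and
Chodounsk\'y and Guzm\'an \cite{CG} proved that there are none in Silver
extensions. Chodounsk\'y, Guzm\'an, and Verner \cite{CGV} have simplified
that proof for products. Our forcing argument builds on these two papers,
as explained in Section~\ref{S.Silver}. Their conclusion does not give
Theorem~\ref{T1} by passing to images of ultrafilters, since a nonflat
ultrafilter need not have a P-point as an image
(see Section~\ref{S.Rem}). We prove instead an overspill principle for
skies, of which the absence of P-points is one instance.

\section{Flat ultrafilters}

This section contains the operator theory that we need.

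\begin{notation}
As in \cite{FPS}, we write $f \colon \N \nearrow \N$ when $f$ is strictly
increasing and $f (0) > 0$, and $\bbD$ is the set of nonincreasing
$h \colon \N \to [0, 1]$ with $h (0) = 1$ and $\lim_j h (j) = 0$.
Fix an orthonormal basis $(\xi_j)_{j \in \N}$ of $H$. Let $e_m$ be the
projection onto the closed span of $\{ \xi_j \colon j \geq m \}$. For
$h \in \bbD$, let $\diag (h)$ be the compact operator given by
$\xi_j \mapsto h (j) \xi_j$. A statement holds for \emph{$\cV$-most $n$}
if the set of $n$ for which it holds belongs to $\cV$.
\end{notation}

\begin{definition}[{\cite[Definition~3.2]{FPS}}]\label{D.Flat}
An ultrafilter $\cV$ is \emph{flat} if there are $h_n \in \bbD$ such that
$\lim_{n \to \cV} \| h_n - h_n \circ f \|_{\infty} = 0$ for all
$f \colon \N \nearrow \N$. We call $(h_n)_{n \in \N}$ a \emph{witness}.
\end{definition}

Part~(1) of the next proposition is due to Farah, Phillips, and
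Stepr\={a}ns (\cite[Theorem~4.1]{FPS}), and part~(2) to Chetcuti and
Zamora-Aviles~\cite{CZ}. We include short proofs.

\begin{prop}\label{P.Comm}
Let $\cV$ be an ultrafilter.
\begin{enumerate}
\item If $(h_n)_{n \in \N}$ is a witness to the flatness of $\cV$, then
$(\diag (h_n))_{n \in \N}$ represents a nonscalar element of
$F_{\cV} (\BH)$.
\item If $F_{\cV} (\BH) \neq \C$, then $\cV$ is flat.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix $T \in \BH$ and $\ep > 0$. Recursively choose
$0 = m_0 < m_1 < \cdots$ so that the finite rank projections
$q_l = e_{m_l} - e_{m_{l + 1}}$ satisfy
\[
\| q_l T e_{m_{l + 2}} \| + \| e_{m_{l + 2}} T q_l \| < 2^{- l - 1} \ep.
\]
Then $T_0 = \sum_{| l - l' | \leq 1} q_l T q_{l'}$ satisfies
$\| T - T_0 \| \leq \ep$. Choose $f \colon \N \nearrow \N$ with
$f (m_l) \geq m_{l + 1}$ for all $l$. For $h \in \bbD$, put
$\delta = \| h - h \circ f \|_{\infty}$ and $y = \sum_l h (m_l) q_l$.
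We have $\| \diag (h) - y \| \leq \delta$, and
\[
[y, T_0] = \sum_l \big( h (m_l) - h (m_{l + 1}) \big)
   ( q_l T q_{l + 1} - q_{l + 1} T q_l )
\]
has norm at most $2 \delta \| T \|$. Hence
$\| [\diag (h), T] \| \leq 4 \delta \| T \| + 2 \ep$. It follows that
$\lim_{n \to \cV} \| [\diag (h_n), T] \| = 0$. The resulting element is
not a scalar, because a compact operator of norm one is at distance at
least $\frac{1}{2}$ from $\C$.

(2) Kirchberg's theorem on the Calkin algebra gives
$F_{\cV} (\BH) \subseteq \C + K (H)^{\cV}$, where $K (H)$ is the algebra
of compact operators. So some element of $F_{\cV} (\BH)$ is represented by
compact operators $x_n$ of norm one. Define $h_n \in \bbD$ by
$h_n (j) = \| x_n e_j \|$. Given $f \colon \N \nearrow \N$, let $s$ be the
isometry with $s \xi_j = \xi_{f (j)}$. Since $s e_j = e_{f (j)} s$,
\[
h_n (j) = \| s x_n e_j \|
 \leq \| x_n e_{f (j)} s \| + \| [s, x_n] \|
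 \leq h_n (f (j)) + \| [s, x_n] \|.
\]
Thus $\| h_n - h_n \circ f \|_{\infty} \leq \| [s, x_n] \|$, which tends
to $0$ along $\cV$.
\end{proof}

All of our witnesses will consist of step functions. The \emph{staircase}
of a nonempty finite sequence $(u_0, \ldots, u_{r - 1})$ in $\N$ is the
function $h \in \bbD$ given by
\[
h (j) = \tfrac{1}{r} \, \big| \{ i < r \colon u_i \geq j \} \big|.
\]
For $f \colon \N \nearrow \N$ it satisfies
\begin{equation}\label{Eq.Stair}
h (j) - h (f (j))
 = \tfrac{1}{r} \, \big| \{ i < r \colon j \leq u_i < f (j) \} \big|.
\end{equation}

\begin{lem}\label{L.Stair}
Let $f \colon \N \nearrow \N$, and suppose that $f (u_{i + 1}) < u_i$ for
all $i < r - 1$. Then the staircase $h$ of $(u_0, \ldots, u_{r - 1})$
satisfies $\| h - h \circ f \|_{\infty} \leq 1 / r$.
\end{lem}

\begin{proof}
The sequence is decreasing. If $i < i'$ and $j \leq u_{i'}$, then
$f (j) \leq f (u_{i + 1}) < u_i$. So the set in~\eqref{Eq.Stair} has at
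most one element.
\end{proof}

\section{Skies}

The following notion is due to Puritz~\cite{Pu}.

\begin{definition}
Let $\cV$ be an ultrafilter and let $a, b \colon \N \to \N$. Write
$a \ll b$ if for every $f \colon \N \to \N$ we have $f (a (n)) < b (n)$
for $\cV$-most $n$. Write $a \preceq b$ if $b \ll a$ fails, that is, if
there is $f$ such that $a (n) \leq f (b (n))$ for $\cV$-most $n$.
In both definitions it suffices to consider $f \colon \N \nearrow \N$,
so $\preceq$ is a linear preorder. Its equivalence classes are the
\emph{skies} of $\cV$, and they form a linear order $\Sk (\cV)$.
\end{definition}

The least sky consists of the functions which are constant on a set
in $\cV$. The other functions are those with
$\lim_{n \to \cV} a (n) = \infty$. We call these functions, and their
skies, \emph{unbounded}. The greatest sky is that of the identity, and it
consists of the functions which are finite-to-one on a set in $\cV$.
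An ultrafilter is a \emph{P-point} if every function is constant or
finite-to-one on one of its members, that is, if it has exactly two skies.
The next lemma is well known.

\begin{lem}\label{L.Ppoint}
There is an ultrafilter with finitely many skies if and only if there is a
P-point.
\end{lem}

\begin{proof}
A P-point has two skies. Conversely, suppose that $b$ lies in the least
unbounded sky of $\cV$. The image
$b (\cV) = \{ X \colon b^{-1} (X) \in \cV \}$ is nonprincipal. If $g$ is
unbounded for $b (\cV)$, then $b \preceq g \circ b$, so $g$ is in the
greatest sky of $b (\cV)$. Thus $b (\cV)$ is a P-point.
\end{proof}

\begin{thm}\label{T.Sky}
An ultrafilter $\cV$ is flat if and only if $\Sk (\cV)$ contains a copy
of $\Q$.
\end{thm}

\begin{proof}
Let $(h_n)_{n \in \N}$ be a witness. For $0 < t < 1$ put
\[
d_t (n) = \min \{ j \colon h_n (j) \leq 1 - t \} \geq 1.
\]
We claim that $s < t$ implies $d_s \ll d_t$. Given $f$, choose
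$g \colon \N \nearrow \N$ with $g (j) \geq f (j + 1)$ for all $j$.
For $\cV$-most $n$ we have $\| h_n - h_n \circ g \|_{\infty} < t - s$.
For such $n$, the inequality $h_n (d_s (n) - 1) > 1 - s$ gives
$h_n (g (d_s (n) - 1)) > 1 - t$. Therefore
$d_t (n) > g (d_s (n) - 1) \geq f (d_s (n))$, proving the claim.

For the converse, let $D_m = \{ i 2^{-m} \colon 0 \leq i < 2^m \}$, and
choose functions $d_t$, for $t \in \bigcup_m D_m$, such that $s < t$
implies $d_s \ll d_t$. Let $c (n)$ be the largest $m \leq n$ such that
$t \mapsto d_t (n)$ is nondecreasing on $D_m$. Then $c$ is unbounded.
Let $h_n$ be the staircase of $(d_t (n))_{t \in D_{c (n)}}$.

Fix $f \colon \N \nearrow \N$ and $m \in \N$. For $\cV$-most $n$ we have
$c (n) \geq m$ and $f (d_s (n)) < d_t (n)$ for all $s < t$ in $D_m$.
For such $n$ and any $j$, the set
\[
\{ t \in D_{c (n)} \colon j \leq d_t (n) < f (j) \}
\]
is an interval of $D_{c (n)}$ containing at most one point of $D_m$.
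It therefore has fewer than $2 \cdot 2^{c (n) - m}$ elements.
By~\eqref{Eq.Stair}, $\| h_n - h_n \circ f \|_{\infty} \leq 2^{1 - m}$.
So $(h_n)_{n \in \N}$ is a witness.
\end{proof}

Recall that a set $X \subseteq \N^2$ belongs to $\cU \otimes \cV$ if, for
$\cU$-most $m$, we have $(m, n) \in X$ for $\cV$-most $n$.

\begin{prop}\label{P.Prod}
For ultrafilters $\cU$ and $\cV$, we have
$F_{\cU \otimes \cV} (\BH) = \C$ if and only if $F_{\cU} (\BH) = \C$ and
$\Sk (\cV)$ is finite.
\end{prop}

\begin{proof}
Suppose that $\Sk (\cV)$ is infinite. For each $m$ choose
$d_{m, 0} \gg \cdots \gg d_{m, m}$ with respect to $\cV$, and let
$h_{m, n}$ be the staircase of $(d_{m, i} (n))_{i \leq m}$.
By Lemma~\ref{L.Stair}, for each $f \colon \N \nearrow \N$ and each $m$ we
have $\| h_{m, n} - h_{m, n} \circ f \|_{\infty} \leq 1 / (m + 1)$ for
$\cV$-most $n$. So $\cU \otimes \cV$ is flat.

Now suppose that $d_1, \ldots, d_r$ represent all unbounded skies of $\cV$,
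and let $c \colon \N^2 \to \N$. If $c (m, \cdot)$ is in the least sky of
$\cV$ for $\cU$-most $m$, then $c$ agrees with a function of $m$ alone on
a set in $\cU \otimes \cV$. The skies of such functions form a copy of
$\Sk (\cU)$. Otherwise there is $i$ such that, for $\cU$-most $m$, some
$f_m$ satisfies
\[
c (m, n) \leq f_m (d_i (n))
\quad \text{and} \quad
d_i (n) \leq f_m (c (m, n))
\]
for $\cV$-most $n$. Since $d_i$ and $c (m, \cdot)$ are unbounded, we may
replace the $f_m$ by one function which eventually dominates each of them.
So $c$ is in the sky of $(m, n) \mapsto d_i (n)$. Thus
$\Sk (\cU \otimes \cV)$ is the union of a copy of $\Sk (\cU)$ and a finite
set. Now apply Theorem~\ref{T3}.
\end{proof}

\section{Overspill}

Countably many relations $a_k \ll b_k$ can be tested against a given
function up to an unbounded index. That index may depend on the function.
The following property says that it need not.

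\begin{definition}\label{D.Over}
An ultrafilter $\cV$ has the \emph{overspill property} if, whenever
$a_k \ll b_k$ for all $k \in \N$, there is an unbounded
$c \colon \N \to \N$ such that for every $f \colon \N^2 \to \N$,
\[
\big\{ n \colon f (k, a_k (n)) < b_k (n)
   \text{ for all } k < c (n) \big\} \in \cV.
\]
\end{definition}

\begin{thm}\label{T.Over}
If $\cV$ has the overspill property, then $\cV$ is flat and
$F_{\cV} (\BH)$ has density character $2^{\aleph_0}$.
\end{thm}

\begin{proof}
First, there is no least unbounded sky. Indeed, given an unbounded $b$,
apply the definition with $a_k = 0$ and $b_k = b$ to obtain $c$.
For $g \colon \N \to \N$, take $f (k, i) = g (k + 1)$ and $k = c (n) - 1$.
This gives $g (c (n)) < b (n)$ for $\cV$-most $n$, so $c \ll b$.

We can therefore choose $d_0 \gg d_1 \gg d_2 \gg \cdots$. Apply the
definition again, with $a_k = d_{k + 1}$ and $b_k = d_k$. We get an
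unbounded $c$ such that, for each $f \colon \N \nearrow \N$,
for $\cV$-most $n$ we have
\begin{equation}\label{Eq.Sparse}
f (d_{k + 1} (n)) < d_k (n) \quad \text{for all } k < c (n).
\end{equation}
We may assume that $c (n) \geq 1$ for all $n$. Put
$r (n) = \lfloor \sqrt{c (n)} \rfloor$. For $t \in [0, 1)$ put
$i_t (n) = \lfloor t r (n) \rfloor$, and let $h_n^t$ be the staircase of
\[
\big( d_k (n) \colon i_t (n) r (n) \leq k < (i_t (n) + 1) r (n) \big).
\]
All indices $k$ used here are less than $c (n)$. By~\eqref{Eq.Sparse} and
Lemma~\ref{L.Stair}, each $(h_n^t)_{n \in \N}$ is a witness. So $\cV$ is
flat, and by Proposition~\ref{P.Comm} the sequence
$(\diag (h_n^t))_{n \in \N}$ represents an element
$x_t \in F_{\cV} (\BH)$.

Let $s < t$. For $\cV$-most $n$ we have $i_s (n) < i_t (n)$ and
$d_0 (n) > \cdots > d_{c (n)} (n)$. If $j$ is the last term of the sequence
defining $h_n^s$, then $h_n^s (j) = 1$ and $h_n^t (j) = 0$. Hence
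$\| x_s - x_t \| = 1$, and the density character is at least
$2^{\aleph_0}$. It cannot be larger, since $\BH^{\cV}$ has cardinality
$2^{\aleph_0}$.
\end{proof}

\section{No trivial relative commutants}\label{S.Silver}

\begin{notation}
Let $\bbS_{\kappa}$ be the countable support product of $\kappa$ copies of
Silver forcing. We regard a condition as a partial function $p$ from
$\kappa \times \N$ to $\Z / 2 \Z$ with countable domain, such that every
\emph{row} $\{ \gamma \} \times \N$ has infinitely many points outside
$\dom (p)$. Such points are called \emph{free}. The \emph{support}
$\supp (p)$ is the set of $\gamma$ whose row meets $\dom (p)$.
The order is reverse inclusion. Two conditions are compatible exactly
when their union is a condition. The generic function on row $\gamma$ is
$x_{\gamma} \colon \N \to \Z / 2 \Z$, and $V$ is the ground model.
\end{notation}

\begin{thm}\label{T.Silver}
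Assume the Continuum Hypothesis and let $\kappa \geq \aleph_2$. Then
$\bbS_{\kappa}$ forces that every nonprincipal ultrafilter on $\N$ has the
overspill property.
\end{thm}

We first recall two standard facts about this forcing (compare \cite{CG}).
We use the $\Delta$-system lemma in the following form: under the Continuum
Hypothesis, among $\aleph_2$ countable sets there are $\aleph_2$ whose
pairwise intersections all equal one set, the \emph{root}
(\cite[Theorem~II.1.6]{Ku}).

\begin{lem}\label{L.Sacks}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item If $p \in \bbS_{\kappa}$ forces that $\dot{y}$ is a function from
$\N$ into $V$, then there are $q \leq p$ and sets $S_k$ with
$| S_k | \leq 2^k$ such that $q$ forces $\dot{y} (k) \in S_k$ for all $k$.
\item Under the Continuum Hypothesis, every antichain in $\bbS_{\kappa}$
has cardinality at most $\aleph_1$.
\end{enumerate}
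\end{lem}

\begin{proof}
(1) We construct $p \geq p_0 \geq p_1 \geq \cdots$ and
$E_0 \subseteq E_1 \subseteq \cdots$, with $E_k$ a set of $k$ free points
of $p_k$, so that $p_k \cup \sigma$ decides $\dot{y} (k)$ for every
$\sigma \colon E_k \to \Z / 2 \Z$. Start with $E_0 = \varnothing$, and
for $k > 0$ obtain $E_k$ by adding a free point of $p_{k - 1}$ to
$E_{k - 1}$. To obtain $p_k$, consider the $2^k$ functions $\sigma$ in
turn. Each time, adjoin $\sigma$ to the current condition, extend to decide
$\dot{y} (k)$, and erase the values on $E_k$. By bookkeeping, we arrange
that $\bigcup_k E_k$ has infinitely many points in row $\gamma$ for every
$\gamma \in \bigcup_k \supp (p_k)$. Then $q = \bigcup_k p_k$ is a
condition. Let $S_k$ consist of the values decided at step $k$.

(2) Given $\aleph_2$ conditions, we may assume that their supports form a
$\Delta$-system with root $R$. Only $\aleph_1$ restrictions to
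$R \times \N$ are possible, and two of the conditions with the same
restriction are compatible.
\end{proof}

In particular, under the Continuum Hypothesis all cardinals are preserved.
Also, every function $\N^2 \to \N$ in the extension is bounded pointwise by
one in $V$.

Three devices in the proof below come from \cite{CG} and \cite{CGV}.
These are the use of parities of Silver reals, the translation of a small
set of possible ultrafilter limits off itself, and the choice of rows
outside a set of size $\aleph_1$. In those papers the $k$th parity has to
be controlled only on a finite interval. Here it has to be controlled on a
set of integers $n$ which is in general infinite and not in $V$. We
therefore use different Silver reals for different values of $a_k (n)$.
Failure of the overspill property will ensure that only finitely many
values of each real matter.

\begin{proof}[Proof of Theorem~\ref{T.Silver}]
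Suppose that a condition $p$ forces that $\cV$ is a nonprincipal
ultrafilter, that $a_k \ll b_k$ for all $k$, and that no $c$ as in
Definition~\ref{D.Over} exists for these sequences. We omit the dots on
names. In the extension, write $c <_{\cV} c'$ if $c (n) < c' (n)$ for
$\cV$-most $n$, and for $f \colon \N^2 \to \N$ put
\[
N_f (n) = \min \big( \{ k \colon b_k (n) \leq f (k, a_k (n)) \}
    \cup \{ n \} \big).
\]
Each $N_f$ is unbounded, because $a_k \ll b_k$ for every $k$.
If $f \leq g$ pointwise, then $N_g \leq N_f$ pointwise. An unbounded $c$
such that every $f$ satisfies $c (n) \leq N_f (n)$ for $\cV$-most $n$
would be as in Definition~\ref{D.Over}. Since functions in $V$ dominate,
$p$ therefore forces:
\begin{equation}\label{Eq.Coin}
\text{for every unbounded $c$ there is $f \in V$ with $N_f <_{\cV} c$.}
\end{equation}

\smallskip
\emph{Step 1: Choosing the rows.}
For each $f \colon \N^2 \to \N$ in $V$, apply~\eqref{Eq.Coin} with
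$c = N_f$. We obtain a maximal antichain $A_f$ below $p$ such that for
every $r \in A_f$ there is $g \geq f$ in $V$ with
\[
r \Vdash N_g <_{\cV} N_f.
\]
Let $J$ be the union of the supports of all members of all the $A_f$.
By the Continuum Hypothesis and Lemma~\ref{L.Sacks}(2),
$| J | \leq \aleph_1$. Put
\[
I = \{ (k, i, l) \in \N^3 \colon l \leq 2 k \}.
\]
In $V$, choose injections $\iota_{\alpha} \colon I \to \kappa \setminus J$,
for $\alpha < \omega_2$, with pairwise disjoint ranges $B_{\alpha}$.

\smallskip
\emph{Step 2: Parities.}
Let $\Gamma_k = (\Z / 2 \Z)^{2 k + 1}$. In the extension, define
\[
\sigma_k^{\alpha} (i, j)
 = \Big( \sum_{t < j} x_{\iota_{\alpha} (k, i, l)} (t) \Big)_{l \leq 2 k}
 \in \Gamma_k.
\]
Since $\Gamma_k$ is finite, there is $y_k^{\alpha} \in \Gamma_k$ such that
$\sigma_k^{\alpha} (a_k (n), b_k (n)) = y_k^{\alpha}$ for $\cV$-most $n$.
Hence the function
\[
c_{\alpha} (n) = \min \big( \{ k \colon
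   \sigma_k^{\alpha} (a_k (n), b_k (n)) \neq y_k^{\alpha} \}
   \cup \{ n \} \big)
\]
is unbounded. By~\eqref{Eq.Coin} and Lemma~\ref{L.Sacks}(1), we can choose
in $V$, for each $\alpha < \omega_2$, a condition $p_{\alpha} \leq p$,
a function $f_{\alpha}$, and sets $S_k^{\alpha} \subseteq \Gamma_k$ with
$| S_k^{\alpha} | \leq 2^k$, such that
\begin{equation}\label{Eq.palpha}
p_{\alpha} \Vdash N_{f_{\alpha}} <_{\cV} c_{\alpha}
  \text{ and } y_k^{\alpha} \in S_k^{\alpha} \text{ for all } k.
\end{equation}

\smallskip
\emph{Step 3: Two conditions which look alike.}
Work in $V$. After passing to $\aleph_2$ of the indices, we may assume that
the sets $\supp (p_{\alpha}) \cup B_{\alpha}$ form a $\Delta$-system with
root $R$. Discarding countably many indices, we may also assume that no
$B_{\alpha}$ meets $R$. Let $u_{\alpha}$ be the partial function on
$I \times \N$ given by
$u_{\alpha} (w, t) = p_{\alpha} (\iota_{\alpha} (w), t)$.
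There are only $\aleph_1$ possibilities for
\[
\big( p_{\alpha} \restriction (R \times \N), \; u_{\alpha}, \;
   f_{\alpha}, \; (S_k^{\alpha})_{k \in \N} \big).
\]
Fix $\alpha \neq \beta$ for which these data agree. Write $u$ for
$u_{\alpha}$ and $S_k$ for $S_k^{\alpha}$. Then $p_{\alpha} \cup p_{\beta}$
is a condition. Moreover, $\supp (p_{\beta})$ is disjoint from
$B_{\alpha}$, and $\supp (p_{\alpha})$ is disjoint from $B_{\beta}$.

For $w \in I$, let $t (w)$ be the least $t$ with $(w, t) \notin \dom (u)$.
Choose $f \geq f_{\alpha}$ such that
\[
f (k, i) \geq t (k, i, l) \quad \text{for all } (k, i, l) \in I.
\]
Choose $r \in A_f$ compatible with $p_{\alpha} \cup p_{\beta}$, and
$g \geq f$ such that $r \Vdash N_g <_{\cV} N_f$. Put
$q = p_{\alpha} \cup p_{\beta} \cup r$. The support of $r$ is contained in
$J$, so $r$ does not affect the rows in $B_{\alpha} \cup B_{\beta}$.
Thus, for every $w \in I$, the condition $q$ is given by $u (w, \cdot)$
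on both row $\iota_{\alpha} (w)$ and row $\iota_{\beta} (w)$.

\smallskip
\emph{Step 4: Making the parities differ.}
Since $| S_k + S_k | \leq 4^k < | \Gamma_k |$, we can choose
\[
v_k \in \Gamma_k \setminus (S_k + S_k).
\]
Extend $q$ to $q'$ as follows. For each $w = (k, i, l) \in I$, assign the
value $v_k (l)$ to the point $(\iota_{\beta} (w), t (w))$. Assign the value
$0$ to all other free points $(\iota_{\alpha} (w), t)$ and
$(\iota_{\beta} (w), t)$ with $t \leq g (k, i)$. We have changed countably
many rows and added finitely many values to each, so $q'$ is a condition.

The condition $q'$ forces that
$x_{\iota_{\alpha} (w)} + x_{\iota_{\beta} (w)}$ takes the value $v_k (l)$
at $t (w)$ and vanishes elsewhere on $\{ 0, \ldots, g (k, i) \}$. Since
$t (w) \leq f (k, i)$, it forces
\begin{equation}\label{Eq.Diff}
\sigma_k^{\alpha} (i, j) + \sigma_k^{\beta} (i, j) = v_k
\quad \text{whenever } f (k, i) < j \leq g (k, i).
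\end{equation}

\smallskip
\emph{Step 5: The contradiction.}
Work in an extension by a generic filter containing $q'$. We have
$f \geq f_{\alpha} = f_{\beta}$. By~\eqref{Eq.palpha} and the choice
of~$r$, there is $n$ such that
\[
N_g (n) < N_f (n) < \min \big( c_{\alpha} (n), c_{\beta} (n) \big).
\]
Put $k = N_g (n)$, $i = a_k (n)$, and $j = b_k (n)$. Since
$k < N_f (n) \leq n$, the definitions of $N_f$ and $N_g$ give
$f (k, i) < j \leq g (k, i)$. Since $k < c_{\alpha} (n)$ and
$k < c_{\beta} (n)$, we have $\sigma_k^{\alpha} (i, j) = y_k^{\alpha}$ and
$\sigma_k^{\beta} (i, j) = y_k^{\beta}$. Now \eqref{Eq.Diff}
and~\eqref{Eq.palpha} yield
\[
v_k = y_k^{\alpha} + y_k^{\beta} \in S_k + S_k,
\]
contrary to the choice of $v_k$.
\end{proof}

\section{Concluding remarks}\label{S.Rem}

Changing the index set does not avoid the conclusion of Theorem~\ref{T1}.
A countably incomplete ultrafilter $\cW$ on any set has a nonprincipal
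image $\cV$ on $\N$, and $\BH^{\cV}$ embeds in $\BH^{\cW}$ by a map fixing
$\BH$. So in that model $F_{\cW} (\BH)$ is nonseparable for every such
$\cW$. The model also contains no quasi P-points in the sense of \cite{CZ},
since it is proved there that these are not flat.

Assuming the Continuum Hypothesis, Laflamme \cite[\S 3]{La} constructed an
ultrafilter $\cV$ which has no P-point among its images. It comes with a
sequence $(E_{\beta})_{\beta < \omega_1}$ of equivalence relations which
become coarser, modulo $\cV$, as $\beta$ increases. On a set in $\cV$,
every function is either constant or has the classes of some $E_{\beta}$ as
its fibers. Functions with the same fibers lie in the same sky, and coarser
fibers cannot give a higher sky. So $\Sk (\cV)$ is reverse well ordered,
and Theorem~\ref{T3} gives $F_{\cV} (\BH) = \C$. Thus a trivial commutant
does not require a P-point below the ultrafilter. We do not know whether it
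requires a P-point to exist at all, as it does for the products in
Corollary~\ref{C4}.

\begin{question}
Is it consistent that there are no P-points and yet $F_{\cV} (\BH) = \C$
for some nonprincipal ultrafilter $\cV$ on $\N$?
\end{question}

By Theorem~\ref{T3} and the proof of Lemma~\ref{L.Ppoint}, the unbounded
skies of such an ultrafilter would form a scattered order with no least
element.

\begin{thebibliography}{99}

\bibitem{CZ}
E.~Chetcuti and B.~Zamora-Aviles,
\emph{On the commutant of $B(H)$ in its ultrapower},
Israel J.\ Math.\ \textbf{255} (2023), 423--451.

\bibitem{CG}
D.~Chodounsk\'y and O.~Guzm\'an,
\emph{There are no P-points in Silver extensions},
Israel J.\ Math.\ \textbf{232} (2019), 759--773.

\bibitem{CGV}
D.~Chodounsk\'y, O.~Guzm\'an, and J.~Verner,
\emph{An easy proof that there may be no P-points},
preprint, 2026 (arXiv:2608.26454).

\bibitem{FPS}
I.~Farah, N.~C.\ Phillips, and J.~Stepr\={a}ns,
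\emph{The commutant of $L(H)$ in its ultrapower may or may not be trivial},
Math.\ Ann.\ \textbf{347} (2010), 839--857.

\bibitem{FS}
I.~Farah and S.~Shelah,
\emph{A dichotomy for the number of ultrapowers},
J.\ Math.\ Log.\ \textbf{10} (2010), 45--81.

\bibitem{Ki}
E.~Kirchberg,
\emph{Central sequences in C*-algebras and strongly purely infinite
algebras}, Operator Algebras: The Abel Symposium 2004, Abel Symp., vol.~1,
Springer, Berlin, 2006, pp.~175--231.

\bibitem{Ku}
K.~Kunen,
\emph{Set Theory: An Introduction to Independence Proofs},
North-Holland, Amsterdam, 1980.

\bibitem{La}
C.~Laflamme,
\emph{A few special ordinal ultrafilters},
J.\ Symbolic Logic \textbf{61} (1996), 920--927.

\bibitem{Pu}
C.~Puritz,
\emph{Ultrafilters and standard functions in non-standard arithmetic},
Proc.\ London Math.\ Soc.\ (3) \textbf{22} (1971), 705--733.

\bibitem{Wi}
E.~L.\ Wimmers,
\emph{The Shelah P-point independence theorem},
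Israel J.\ Math.\ \textbf{43} (1982), 28--48.

\end{thebibliography}

\end{document}
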